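\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{url}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\sS}{\mathrm{sSet}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Link}{\operatorname{Link}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\sd}{\operatorname{sd}}
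\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\lv}{\mathrm{lv}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Real}[1]{\lVert #1\rVert}
\newcommand{\pp}{\mathbin{\square}}

\title{A short route to the homotopy theory of filtered simplicial sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Douteau's theorem that simplicial sets filtered over a poset form a simplicial combinatorial model category, in which fibrations are defined by admissible horns and weak equivalences are detected by filtered homotopy groups. The main step compares, through a single bisimplicial set, the homotopy links of a filtered simplicial set with a functor preserving colimits. It replaces the filtered subdivision, the strong anodyne extensions and Cisinski's theory used in the original argument. It also shows that homotopy links detect weak equivalences without fibrant replacement.

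We then prove the stratified Whitehead theorem by an induction on skeleta which needs no model structure on filtered objects, and recover its refinement for conically stratified spaces.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Invariants of a stratified space, such as intersection homology \cite{GM} or the category of exit paths \cite[Appendix A]{HA}, are not preserved by ordinary homotopy equivalences. They call for a homotopy theory in which maps and homotopies respect the strata. Quinn's homotopy links \cite{Quinn} record how strata are attached to each other, and Miller \cite{Miller} showed that, for suitable spaces and maps, strata and homotopy links detect stratified homotopy equivalences.

Douteau \cite{Dou} gave this theory a simplicial foundation. For a poset $P$, he constructed a model structure on the category $\sS_P$ of simplicial sets over the nerve of $P$, and deduced from it a stratified Whitehead theorem. He first obtains a model structure from Cisinski's general theorem \cite{Cis}. The hard part is then to prove that its fibrations are the maps lifting against the \emph{admissible} horns, and this takes four steps:
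\begin{itemize}
\item the construction of a filtered subdivision $\sd_P$ and of its right adjoint $\Ex_P$;
\item a proof that $\sd_P$ preserves anodyne extensions, by a matching of eight families of simplices in the style of Moss \cite{Moss};
\item a proof that $\Ex_P^\infty$ takes fibrant values;
\item a general criterion for recognizing fibrations in presheaf categories.
\end{itemize}

In this article we construct the model structure without any of these steps. We define the weak equivalences at the outset by the homotopy links $\Hol_I(X)=\Map(\Delta^I,X)$, where $I$ is a chain in $P$. The only obstacle is then that $\Hol_I$ does not preserve pushouts, so it is not clear that filling a horn leaves the homotopy links unchanged. An $m$-simplex of $\Hol_I(X)$ is a map out of the poset $I\times[m]$. If we give this set the \emph{lexicographic} order instead of the product order, it becomes a single simplex, and the resulting functor $\Link_I$ preserves all colimits. The two functors are the two edges of one bisimplicial set, and both are equivalent to its diagonal (Proposition \ref{Comparison}). The model category axioms follow at once.

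\subsection*{Outline of the paper}
Section \ref{SecFiltered} contains the definitions and two elementary lemmas. In section \ref{SecModel} we compare $\Hol_I$ with $\Link_I$ and construct the model structure. The full statement is the following. It contains \cite[Theorems 1.21, 2.14, 3.4 and 3.19]{Dou}.

\begin{TheoA}
For every poset $P$, the category $\sS_P$ has a simplicial combinatorial model structure whose cofibrations are the monomorphisms and whose fibrations are the maps with the right lifting property against admissible horn inclusions. These inclusions generate the trivial cofibrations. A map $f\colon X\to Y$ is a weak equivalence if and only if it satisfies one of the following equivalent conditions.
\begin{enumerate}[label=(\roman*)]
\item $\Hol_I(f)$ is a weak homotopy equivalence for every chain $I$ in $P$.
\item $f^*\colon [Y,Z]\to[X,Z]$ is bijective for every fibrant $Z$.
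\item A fibrant replacement of $f$ induces isomorphisms on all filtered homotopy groups.
\item $\Ex_P^\infty(f)$ is a filtered homotopy equivalence.
\end{enumerate}
\end{TheoA}

The model structure and conditions (i) and (ii) form Theorem \ref{Model}. Condition (iii) is Corollary \ref{GroupsDetect}. Condition (iv) mentions the subdivision, which is needed for nothing else, so we treat it in Appendix \ref{AppEx}.

In sections \ref{SecGroups} and \ref{SecTop} we prove the Whitehead theorems \cite[Theorems 3.14 and 4.23]{Dou}. Their proofs use only section \ref{SecFiltered}. The topological one is Theorem \ref{Whitehead}, and reads as follows.

\begin{TheoB}
Let $A$ and $B$ be fibrant filtered spaces, each filtered homeomorphic to the realization of a filtered simplicial set. A filtered map $f\colon A\to B$ is a filtered homotopy equivalence if and only if it induces isomorphisms on $s\pi_0$ and, for every pointing of $A$ and every $n\geq1$, on $s\pi_n$.
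\end{TheoB}

In section \ref{SecMiller} we deduce the version for conically stratified spaces \cite[Theorem 5.4]{Dou}. No result on filtered simplicial sets is quoted in any proof. We do take for granted the classical homotopy theory of simplicial sets, as \cite{Dou} does. The facts we use are listed in section \ref{SecClassical}.

The statements above are known, and our contribution is their proof. Taking links as the definition of weak equivalences is the approach of Henriques' unpublished note \cite{Hen}. We know that note only through the accounts in \cite{Dou,DW,Waas}, and our comparisons are with the arguments of those papers. That condition (i) characterizes Douteau's weak equivalences between arbitrary objects is a theorem of Douteau and Waas \cite[Theorem 1.3]{DW}. They prove it from the model structure, using topological realizations and approximation theorems for vertical CW-complexes.

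The closest earlier work is that of Waas \cite[\S2.2]{Waas}. He defines the functor $\Link_I$ by left Kan extension and shows that it models the homotopy links, in a setting where the model structure and the results of \cite{DW} are already available. Our observation is that this comparison has a direct proof which assumes neither, and that it implies both the model structure and condition (i). For two strata, a related functor appears in Stevenson's study of correspondences \cite{Ste}. Comparing two singular functors through a bisimplicial set is a classical device; see for instance \cite{LTW}.

\section{Filtered simplicial sets}\label{SecFiltered}

In this section we recall the definitions of \cite{Dou}, and prove that admissible horns give rise to Kan fibrations between mapping spaces. The poset $P$ is arbitrary and fixed throughout.

\subsection{Classical results}\label{SecClassical}
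We use the Kan--Quillen model structure on $\sS$, whose weak equivalences we call \emph{weak homotopy equivalences}. They are stable under finite products and filtered colimits. Write $\partial_n\colon\partial\Delta^n\to\Delta^n$ and $e_\epsilon\colon\{\epsilon\}\to\Delta^1$, $\epsilon=0,1$, for the inclusions, and $\pp$ for the pushout-product. We need three further facts.
\begin{enumerate}[label=(S\arabic*)]
\item\label{GZ} A map is a Kan fibration if and only if it has the right lifting property against all the maps $\partial_n\pp e_\epsilon$ \cite[IV.2.1]{GZ}.
\item\label{Diag} A map of bisimplicial sets which is a weak homotopy equivalence on every row, or on every column, induces a weak homotopy equivalence on diagonals \cite[\S IV.1]{GJ}.
\item\label{Lim} An objectwise weak homotopy equivalence between diagrams of Kan complexes induces a weak homotopy equivalence on limits, when the diagrams are discrete, or are cospans with a specified leg a Kan fibration, or are towers of Kan fibrations \cite[\S15.10]{Hir}.
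\end{enumerate}

\subsection{Definitions}

\begin{defin}
The category of \emph{filtered simplicial sets} is $\sS_P=\sS/N(P)$. The \emph{color} of a vertex is its image in $P$. A \emph{flag} is a finite non-empty totally ordered set $J$ with a monotone map $\pi\colon J\to P$. Its nerve is a filtered simplex $\Delta^J$, of dimension $|J|-1$. A \emph{chain} is a flag $I$ for which $\pi$ is the inclusion of a subset of $P$.
\end{defin}

The category $\sS_P$ is the category of presheaves on flags. In particular, it is locally presentable and each functor $\Hom(\Delta^J,-)$ preserves colimits. By the skeletal filtration, every monomorphism is a transfinite composite of pushouts of boundary inclusions $\partial\Delta^J\to\Delta^J$.

\begin{defin}
For $X\in\sS_P$ and $K\in\sS$, let $X\otimes K$ be $X\times K$, filtered through $X$. Let $(-)^K$ be the right adjoint of $-\otimes K$, and put $\Map(X,Y)_n=\Hom(X\otimes\Delta^n,Y)$. Two maps are \emph{filtered homotopic} if they have the same class in $[X,Y]=\pi_0\Map(X,Y)$. A \emph{filtered homotopy equivalence} is a map that is invertible up to filtered homotopy.
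\end{defin}

This makes $\sS_P$ a tensored and cotensored simplicial category. Hence $\Map$ carries filtered homotopy equivalences in either variable to homotopy equivalences, and $K\mapsto X^K$ carries homotopy equivalences to filtered homotopy equivalences. For maps $i\colon A\to B$ and $f\colon X\to Y$ in $\sS_P$, consider
\begin{equation*}
\langle i,f\rangle\colon \Map(B,X)\longrightarrow \Map(A,X)\times_{\Map(A,Y)}\Map(B,Y).
\end{equation*}
By adjunction, $\langle i,f\rangle$ has the right lifting property against a map $j$ of $\sS$ if and only if $f$ has it against $i\pp j$. If $i$ and $j$ are monomorphisms, so is $i\pp j$.

\begin{defin}
For a flag $J$ and $k\in J$, the horn $\Lambda^J_k\subset\Delta^J$ is the union of the faces $\tau\subseteq J$ with $\tau\cup\{k\}\neq J$. It is \emph{admissible} if $k$ has a neighbor $k'$ in $J$ of the same color. A \emph{naive fibration} is a map with the right lifting property against all admissible horn inclusions. An object $X$ is \emph{fibrant} if $X\to N(P)$ is a naive fibration.
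\end{defin}

\begin{defin}
For a chain $I$, the \emph{homotopy link} of $X$ is $\Hol_I(X)=\Map(\Delta^I,X)$. A map $f$ is a \emph{link equivalence} if $\Hol_I(f)$ is a weak homotopy equivalence for every chain $I$.
\end{defin}

\subsection{Horns and prisms}
The next two lemmas are classical arguments, carried out with attention to colors. Compare \cite[IV.2]{GZ} and \cite[Proposition 1.13 and Lemma 1.17]{Dou}.

\begin{lemma}\label{Simplices}
Admissible horn inclusions and the projections $\Delta^J\to\Delta^{\pi(J)}$ are filtered homotopy equivalences. In particular, if $f$ is a link equivalence, then $\Map(\Delta^J,f)$ is a weak homotopy equivalence for every flag $J$.
\end{lemma}

\begin{proof}
Two monotone color-preserving maps $u\leq v\colon J\to J$ define a filtered homotopy $\Delta^J\otimes\Delta^1\to\Delta^J$. Let $s\colon\pi(J)\to J$ pick the first vertex of each color. Then $\pi s=\Id$ and $s\pi\leq\Id$, which settles the projections.

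Given an admissible horn, let $r\colon J\to J$ send $k'$ to $k$ and fix the other vertices. It is monotone, preserves colors, and is comparable to $\Id$. Its image omits $k'$, so $r$ maps $\Delta^J$ into $\Lambda^J_k$. The homotopy between $r$ and $\Id$ maps the cylinder on a face $\tau$ into the face $\tau\cup\{k\}$, so it restricts to $\Lambda^J_k$. Thus $r$ is a homotopy inverse of the inclusion.
\end{proof}

\begin{lemma}\label{Prism}
If $i$ is a monomorphism and $f$ is a naive fibration, then $\langle i,f\rangle$ is a Kan fibration.
\end{lemma}

\begin{proof}
By \ref{GZ}, we must show that $f$ lifts against $(i\pp\partial_n)\pp e_\epsilon$. Since $i\pp\partial_n$ is a monomorphism, it is built from boundary inclusions. So it suffices to obtain $\Delta^J\otimes\Delta^1$ from
\begin{equation*}
Q=\partial\Delta^J\otimes\Delta^1\cup\Delta^J\otimes\{\epsilon\}
\end{equation*}
by filling admissible horns. Write $J=\{0<\dots<d\}$. The prism is the union of the simplices
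\begin{equation*}
S_a=\{(0,0)<\dots<(a,0)<(a,1)<\dots<(d,1)\},\qquad 0\leq a\leq d.
\end{equation*}
For $\epsilon=1$, attach $S_0,\dots,S_d$ to $Q$ in this order. A facet of $S_a$ omitting a vertex over some $b\neq a$ lies in $\partial\Delta^J\otimes\Delta^1$. The facet omitting $(a,0)$ lies in $S_{a-1}$, or in $\Delta^J\otimes\{1\}$ if $a=0$. The facet omitting $(a,1)$ is new, because it surjects onto $J$ and contains $(a,0)$. So $S_a$ is attached along its horn at $(a,1)$. This horn is admissible, since $(a,0)$ and $(a,1)$ have the same color. For $\epsilon=0$, symmetrically, attach $S_d,\dots,S_0$ along their horns at $(a,0)$.
\end{proof}

\section{The model structure on $\sS_P$}\label{SecModel}

In this section we show that the homotopy links are computed by a functor which preserves colimits, and we deduce the model structure.

\subsection{Links and homotopy links}

\begin{defin}
For a chain $I$ and $m\geq0$, let $I[m]$ be the set $I\times[m]$ with the lexicographic order, colored by the first projection. It is a flag, in which each color of $I$ occurs $m+1$ times, and it is functorial in $[m]$. The \emph{link} of $X$ is the simplicial set
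\begin{equation*}
\Link_I(X)_m=\Hom(\Delta^{I[m]},X).
\end{equation*}
\end{defin}

Since each $\Delta^{I[m]}$ is a filtered simplex, $\Link_I$ preserves colimits and monomorphisms. One has $\Link_I(\Delta^J)=\prod_{p\in I}N(\pi^{-1}(p))$, so this is the functor of \cite[\S2.2]{Waas}.

\begin{lemma}\label{LinkHomotopy}
The functor $\Link_I$ carries filtered homotopy equivalences to weak homotopy equivalences.
\end{lemma}

\begin{proof}
We have $\Link_I(X\otimes\Delta^1)=\Link_I(X)\times E$, where $E_m$ is the set of monotone maps $I[m]\to[1]$. The two ends of the cylinder correspond to the constant maps $0,1\in E_0$. For $p\in I$, the map $I[1]\to[1]$ that jumps between $(p,0)$ and $(p,1)$ is an edge of $E$. It joins the indicator function of $\{q\in I\mid q>p\}$ to that of $\{q\in I\mid q\geq p\}$. These edges form a path from $0$ to $1$. Hence $\Link_I$ turns a filtered homotopy into a finite sequence of simplicial homotopies.
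\end{proof}

\begin{prop}\label{Comparison}
For every $X\in\sS_P$ and every chain $I$, there is a natural zigzag of weak homotopy equivalences between $\Hol_I(X)$ and $\Link_I(X)$.
\end{prop}

\begin{proof}
Consider the bisimplicial set $T_{m,n}=\Hom(\Delta^{I[m]}\otimes\Delta^n,X)$. Its rows and columns are
\begin{equation*}
T_{m,\bullet}=\Map(\Delta^{I[m]},X),\qquad T_{\bullet,n}=\Link_I(X^{\Delta^n}).
\end{equation*}
The degeneracy $T_{0,\bullet}\to T_{m,\bullet}$ is induced by $\Delta^{I[m]}\to\Delta^I$, so it is a homotopy equivalence by Lemma \ref{Simplices}. The degeneracy $T_{\bullet,0}\to T_{\bullet,n}$ is induced by the filtered homotopy equivalence $X\to X^{\Delta^n}$, so it is a weak homotopy equivalence by Lemma \ref{LinkHomotopy}. Regard $T_{0,\bullet}$ and $T_{\bullet,0}$ as bisimplicial sets constant in one direction. By \ref{Diag}, both maps
\begin{equation*}
\Hol_I(X)=T_{0,\bullet}\longrightarrow\diag T\longleftarrow T_{\bullet,0}=\Link_I(X)
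\end{equation*}
are weak homotopy equivalences.
\end{proof}

\begin{coro}\label{Anodyne}
A transfinite composite of pushouts of admissible horn inclusions is a link equivalence.
\end{coro}

\begin{proof}
By Lemmas \ref{Simplices} and \ref{LinkHomotopy}, $\Link_I$ sends admissible horn inclusions to trivial cofibrations of $\sS$. As it preserves colimits, it does the same to transfinite composites of their pushouts. Now apply Proposition \ref{Comparison}.
\end{proof}

\subsection{Trivial fibrations}
The following statement corresponds to \cite[Proposition 3.6]{Dou}.

\begin{prop}\label{TrivialFibration}
A naive fibration $f\colon X\to Y$ which is a link equivalence has the right lifting property against all monomorphisms.
\end{prop}

\begin{proof}
Call a monomorphism $i$ \emph{good} if the Kan fibration $\langle i,f\rangle$ of Lemma \ref{Prism} is trivial. This means that $f$ lifts against all the $i\pp\partial_n$, so good maps are stable under pushout and composition. They also satisfy a cancellation rule: if $i$ and $j$ are monomorphisms such that $i$ and $ji$ are good, then $j$ is good. Indeed, $\langle ji,f\rangle$ is $\langle j,f\rangle$ followed by a base change of $\langle i,f\rangle$, and two out of three applies.

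We show by induction on the dimension that $\partial\Delta^J\to\Delta^J$ is good. The map $\emptyset\to\partial\Delta^J$ is good, being built from boundary inclusions of lower dimension. The map $\emptyset\to\Delta^J$ is good by Lemma \ref{Simplices}. The cancellation rule completes the induction. Taking $n=0$, we see that $f$ lifts against all boundary inclusions, hence against all monomorphisms.
\end{proof}

\subsection{The model category}

\begin{theo}\label{Model}
The monomorphisms, the link equivalences and the naive fibrations are the cofibrations, weak equivalences and fibrations of a simplicial combinatorial model structure on $\sS_P$. The admissible horn inclusions generate its trivial cofibrations. A map $f\colon X\to Y$ is a weak equivalence if and only if $f^*\colon[Y,Z]\to[X,Z]$ is bijective for all fibrant $Z$.
\end{theo}

\begin{proof}
We use the recognition theorem \cite[Theorem 2.1.19]{Hovey}. In a locally presentable category, let $W$ be a class of maps closed under retracts and satisfying two out of three. Two sets of maps $\mathcal B$ and $\mathcal H$ are the generating cofibrations and generating trivial cofibrations of a model structure with weak equivalences $W$, provided that:
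\begin{enumerate}[label=(\alph*)]
\item relative $\mathcal H$-cell complexes are $\mathcal B$-cofibrations and lie in $W$;
\item $\mathcal B$-injective maps are $\mathcal H$-injective and lie in $W$;
\item $\mathcal H$-injective maps in $W$ are $\mathcal B$-injective.
\end{enumerate}
Take the link equivalences for $W$, the boundary inclusions for $\mathcal B$, and the admissible horn inclusions for $\mathcal H$. The $\mathcal B$-cofibrations are the monomorphisms. Then (a) is Corollary \ref{Anodyne} and (c) is Proposition \ref{TrivialFibration}. For (b), if $f$ lifts against all monomorphisms, then it is a naive fibration and each $\Hol_I(f)$ is a trivial Kan fibration.

To see that the structure is simplicial, let $i\colon A\to B$ be a monomorphism and $f$ a fibration. Then $\langle i,f\rangle$ is a Kan fibration by Lemma \ref{Prism}. It is trivial when $f$ is, since $i\pp\partial_n$ is a monomorphism. Suppose instead that $i$ is trivial. The formula $\Hol_I(A\otimes K)=\Hol_I(A)\times\Hol_I(N(P)\otimes K)$ shows that $i\otimes K$ is a trivial cofibration for every $K$. Now $i\otimes\Delta^n$ is a pushout of $i\otimes\partial\Delta^n$ followed by $i\pp\partial_n$. So $i\pp\partial_n$ is a trivial cofibration, and $\langle i,f\rangle$ is again trivial.

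Finally, all objects are cofibrant, so for fibrant $Z$ the set $[X,Z]$ is the set of morphisms from $X$ to $Z$ in the homotopy category. The last assertion follows from the Yoneda lemma.
\end{proof}

\begin{remark}
The last assertion is the definition of weak equivalences in \cite[Definition 1.20]{Dou}, where the cofibrations and the fibrant objects are the same as ours. The two model structures therefore coincide.
\end{remark}

\section{Filtered homotopy groups}\label{SecGroups}

In this section we prove the simplicial Whitehead theorem directly from section \ref{SecFiltered}. If $X$ is fibrant, Lemma \ref{Prism} shows that $\Map(-,X)$ takes values in Kan complexes and turns monomorphisms into Kan fibrations.

\begin{defin}
Let $X$ be fibrant. The functor $s\pi_0(X)$ sends a flag $J$ to $\pi_0\Map(\Delta^J,X)$. A \emph{pointing} of $X$ is a filtered map $\phi\colon V\to X$, where $V$ is a simplicial subset of $N(P)$. It gives a base point of $\Map(\Delta^J,X)$ whenever $\Delta^J\to N(P)$ factors through $V$. For such $J$ and for $n\geq1$, put
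\begin{equation*}
s\pi_n(X,\phi)(J)=\pi_n(\Map(\Delta^J,X),\phi).
\end{equation*}
We say that $f\colon X\to Y$ \emph{induces isomorphisms on all filtered homotopy groups} if $s\pi_0(f)$ and all the maps $s\pi_n(X,\phi)\to s\pi_n(Y,f\phi)$ are isomorphisms.
\end{defin}

\begin{lemma}\label{Skeleta}
Let $f\colon X\to Y$ be a map of fibrant objects, and let $0\leq d\leq\infty$. If $\Map(K,f)$ is a weak homotopy equivalence for all filtered simplices $K$ of dimension at most $d$, then it is one for all $K\in\sS_P$ of dimension at most $d$.
\end{lemma}

\begin{proof}
For $K$ of finite dimension $n$, argue by induction on $n$, starting with $K=\emptyset$. The complex $\Map(K,X)$ is the limit of the cospan
\begin{equation*}
\Map(\sk_{n-1}K,X)\longrightarrow\prod\Map(\partial\Delta^J,X)\longleftarrow\prod\Map(\Delta^J,X),
\end{equation*}
where the products run over the non-degenerate $n$-simplices of $K$. The right leg is a Kan fibration, and the same holds for $Y$, so \ref{Lim} gives the inductive step. For $K$ of infinite dimension, apply \ref{Lim} to the towers $\Map(\sk_nK,X)$ and $\Map(\sk_nK,Y)$.
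\end{proof}

\begin{theo}\label{WhiteheadSimplicial}
For a map $f\colon X\to Y$ of fibrant filtered simplicial sets, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $f$ is a filtered homotopy equivalence;
\item $f$ induces isomorphisms on all filtered homotopy groups;
\item $f$ is a link equivalence;
\item $f_*\colon[K,X]\to[K,Y]$ is bijective for every $K\in\sS_P$.
\end{enumerate}
\end{theo}

\begin{proof}
Under (a), each $\Map(\Delta^J,f)$ is a homotopy equivalence, which gives (b). For a chain $I$, every vertex of $\Hol_I(X)$ is a pointing with $V=\Delta^I$, so (b) implies (c). Lemmas \ref{Simplices} and \ref{Skeleta} show that (c) implies (d), and (d) implies (a) by the Yoneda lemma.
\end{proof}

\begin{coro}\label{GroupsDetect}
A map of $\sS_P$ is a weak equivalence if and only if some, equivalently any, fibrant replacement of it induces isomorphisms on all filtered homotopy groups.
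\end{coro}

\begin{proof}
Combine Theorems \ref{Model} and \ref{WhiteheadSimplicial} with two out of three.
\end{proof}

\section{Filtered spaces}\label{SecTop}

In this section we transfer Theorem \ref{WhiteheadSimplicial} to topological spaces. Give $P$ the topology whose open sets are the upward closed subsets. The category of \emph{filtered spaces} is $\Top_P=\Top/P$. It is simplicially enriched by $\Map(A,B)_n=\Hom(A\times\Real{\Delta^n},B)$, the product being filtered through $A$. The set of filtered homotopy classes of maps is $[A,B]=\pi_0\Map(A,B)$.

The \emph{filtered realization} $\Real{K}_P$ of $K\in\sS_P$ is the space $\Real{K}$, in which the interior of each non-degenerate simplex is sent to the color of its last vertex. This functor has a right adjoint, given by $\Sing_P(A)_J=\Hom(\Real{\Delta^J}_P,A)$. Since $\Delta^n$ is finite, the natural map $\Real{K\times\Delta^n}\to\Real{K}\times\Real{\Delta^n}$ is a homeomorphism. Hence
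\begin{equation}\label{Adjunction}
\Map(\Real{K}_P,A)\cong\Map(K,\Sing_PA).
\end{equation}

\begin{defin}
A filtered space $A$ is \emph{fibrant} if $\Sing_PA$ is. A \emph{pointing} of $A$ is a filtered map $\Real{V}_P\to A$ with $V\subseteq N(P)$. The \emph{filtered homotopy groups} of $A$ are defined as in section \ref{SecGroups}, from the complexes $\Map(\Real{\Delta^J}_P,A)$.
\end{defin}

By \eqref{Adjunction}, the pointings and filtered homotopy groups of a fibrant $A$ are those of $\Sing_PA$.

\begin{theo}\label{Whitehead}
Let $A\cong\Real{X}_P$ and $B\cong\Real{Y}_P$ be fibrant filtered spaces, where $X,Y\in\sS_P$ are arbitrary. A filtered map $f\colon A\to B$ is a filtered homotopy equivalence if and only if it induces isomorphisms on all filtered homotopy groups.
\end{theo}

\begin{proof}
A filtered homotopy equivalence induces homotopy equivalences on the complexes $\Map(\Real{\Delta^J}_P,-)$, hence isomorphisms on all filtered homotopy groups. Conversely, assume that $f$ induces such isomorphisms. By Theorem \ref{WhiteheadSimplicial} for $\Sing_Pf$ and by \eqref{Adjunction}, the map
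\begin{equation*}
f_*\colon[\Real{K}_P,A]\to[\Real{K}_P,B]
\end{equation*}
is bijective for all $K$. Surjectivity for $K=Y$ gives $g\colon B\to A$ with $fg\sim\Id_B$. Then $fgf\sim f$, and injectivity for $K=X$ gives $gf\sim\Id_A$.
\end{proof}

\section{Conically stratified spaces}\label{SecMiller}

For completeness, we derive in this section Douteau's analogue of Miller's theorem. The deduction is the one of \cite[Proposition 4.12 and section 5]{Dou}, and no simplification is claimed for it.

We use conically stratified spaces in the sense of \cite[Definition A.5.5]{HA}. As in \cite{Dou}, the only property needed is Lurie's theorem that, for such a space $A$, the simplicial set underlying $\Sing_PA$ is a quasi-category \cite[Theorem A.6.4]{HA}. For $p<q$, the \emph{holink} of $A$ is the space of filtered maps $\Real{\Delta^{\{p<q\}}}_P\to A$, with the compact-open topology. By the exponential law and \eqref{Adjunction}, the singular complexes of the strata and holinks of $A$ are the $\Hol_I(\Sing_PA)$ with $|I|\leq2$.

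\begin{theo}\label{MillerType}
Let $A$ and $B$ be conically stratified spaces, each filtered homeomorphic to the realization of a filtered simplicial set. A filtered map $f\colon A\to B$ is a filtered homotopy equivalence if and only if it induces weak homotopy equivalences on all strata and holinks.
\end{theo}

\begin{proof}
We first check that $A$, and likewise $B$, is fibrant. Inner horns have fillers by Lurie's theorem. These fillers are filtered, because a simplex of $N(P)$ is determined by its vertices. An admissible horn of dimension $1$ has a degenerate filler. For an outer admissible horn of dimension at least $2$, the affine homeomorphism of $\Real{\Delta^J}_P$ exchanging $k$ and $k'$ is filtered, and it carries $\Real{\Lambda^J_k}$ onto the inner horn $\Real{\Lambda^J_{k'}}$. So this horn has fillers too.

Let $I$ be a chain, and let $S\subseteq\Delta^I$ be its spine, formed by the vertices and the edges between consecutive vertices. This inclusion is inner anodyne \cite[Proposition 2.13]{Joyal}, hence so is its pushout-product with $\partial_n$ \cite[Corollary 2.3.2.4]{HTT}. That map is also bijective on vertices, so extensions along it are automatically filtered. Thus $\Hol_I(\Sing_PA)\to\Map(S,\Sing_PA)$ is a trivial Kan fibration, and the same holds for $B$.

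Suppose that $f$ induces weak homotopy equivalences on strata and holinks. By Lemma \ref{Simplices}, and Lemma \ref{Skeleta} with $d=1$, the map $\Map(S,\Sing_Pf)$ is a weak homotopy equivalence. So $\Sing_Pf$ is a link equivalence, and Theorems \ref{WhiteheadSimplicial} and \ref{Whitehead} show that $f$ is a filtered homotopy equivalence. The converse holds because a filtered homotopy equivalence induces homotopy equivalences on all mapping spaces.
\end{proof}

\appendix

\section{The functor $\Ex_P^\infty$}\label{AppEx}

In this appendix we prove that $\Ex_P^\infty$ is a fibrant replacement functor, which gives condition (iv) of Theorem A. Fibrancy is \cite[Lemma 2.10]{Dou}; we follow the same plan, which goes back to Kan \cite{Kan}, with a simpler map on vertices. That $X\to\Ex_P^\infty X$ is a weak equivalence is proved in \cite[Appendix B]{These} and in \cite{DW}. Here it comes from the argument of Proposition \ref{Comparison}.

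Call $K\in\sS_P$ a \emph{complex} if it is a simplicial subset of the nerve of a poset. Its non-degenerate simplices, or \emph{faces}, are then identified with sets of vertices. The $m$-simplices of $\sd_PK$ are the sequences
\begin{equation*}
(\sigma_0,q_0),\dots,(\sigma_m,q_m),
\end{equation*}
where $\sigma_0\subseteq\dots\subseteq\sigma_m$ are faces of $K$, and $q_0\leq\dots\leq q_m$ are colors which all occur in $\sigma_0$. The vertex $(\sigma,q)$ has color $q$, and $\sd_PK$ is again a complex. The map $\lv\colon\sd_PK\to K$ sends $(\sigma,q)$ to the last vertex of color $q$ in $\sigma$. Any color-preserving map $g$ between the vertex sets of two complexes that sends faces to faces, \emph{monotone or not}, induces a filtered map of subdivisions by $(\sigma,q)\mapsto(g(\sigma),q)$.

Extending from filtered simplices by colimits gives the functor $\sd_P\colon\sS_P\to\sS_P$ and the transformation $\lv$ of \cite[\S2.1]{Dou}. On complexes they are still given by the formulas above, since these are compatible with unions and intersections of subcomplexes. Let $\Ex_P$ be the right adjoint of $\sd_P$, and let $\iota\colon\Id\to\Ex_P$ be adjoint to $\lv$. Let $\Ex_P^\infty X$ be the colimit of the maps $\iota_{\Ex_P^nX}\colon\Ex_P^nX\to\Ex_P^{n+1}X$.

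\begin{lemma}\label{ExEquivalence}
For every $X$, the map $X\to\Ex_P^\infty X$ is a weak equivalence.
\end{lemma}

\begin{proof}
We begin with two observations. First, $\lv\colon\sd_P\Delta^J\to\Delta^J$ is a filtered homotopy equivalence. Indeed, its composite with $\Delta^J\to\Delta^{\pi(J)}$ has the homotopy inverse $q\mapsto(J,q)$, the homotopy being given by $(\sigma,q)\leq(J,q)$, and Lemma \ref{Simplices} applies. Second, $\Ex_P$ preserves filtered homotopies. Indeed, it preserves products in $\sS_P$, so $\iota$ provides a map
\begin{equation*}
(\Ex_PX)\otimes\Delta^1\to\Ex_PX\times_{N(P)}\Ex_P(N(P)\otimes\Delta^1)=\Ex_P(X\otimes\Delta^1)
\end{equation*}
compatible with the two ends.

Let $T$ be as in Proposition \ref{Comparison}, and put $T'_{m,n}=\Hom((\sd_P\Delta^{I[m]})\otimes\Delta^n,X)$. The map $T\to T'$ induced by $\lv$ gives a commutative square
\begin{equation*}
\begin{tikzcd}
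\Link_I(X)\arrow{r}\arrow[swap]{d}{\Link_I(\iota)}&\diag T\arrow{d}\\
\Link_I(\Ex_PX)\arrow{r}&\diag T'.
\end{tikzcd}
\end{equation*}
The top map is a weak homotopy equivalence by Proposition \ref{Comparison}. So is the right map, by \ref{Diag} and the first observation. So is the bottom map, by \ref{Diag}, the second observation and Lemma \ref{LinkHomotopy}, since $T'_{\bullet,n}=\Link_I(\Ex_P(X^{\Delta^n}))$. Hence $\Link_I(\iota)$ is a weak homotopy equivalence. As $\Link_I$ preserves colimits, so is $\Link_I(X)\to\Link_I(\Ex_P^\infty X)$, and Proposition \ref{Comparison} concludes.
\end{proof}

\begin{lemma}\label{ExFibrant}
For every $X$, the object $\Ex_P^\infty X$ is fibrant.
\end{lemma}

\begin{proof}
Let $\Lambda=\Lambda^J_k$ be admissible, and let $k'$ be a neighbor of $k$ of the same color. A map $\Lambda\to\Ex_P^\infty X$ factors through $\Ex_PZ$ for some $Z=\Ex_P^nX$, and so corresponds to a map $\lambda\colon\sd_P\Lambda\to Z$. The composite $\Lambda\to\Ex_PZ\to\Ex_P^3Z$ corresponds to $\lambda\circ\sd_P(\ell)$, where $\ell=\lv_\Lambda\circ\lv_{\sd_P\Lambda}\colon\sd_P^2\Lambda\to\Lambda$. It therefore suffices to extend $\ell$ to a color-preserving map $g$ on the vertices of $\sd_P^2\Delta^J$ which sends faces to faces of $\Lambda$. The filler is then $\lambda\circ\sd_P(g)$.

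A face $\Sigma$ of $\sd_P\Delta^J$ is a sequence of pairs $(\tau,r)$. Let $\Sigma^-\subseteq\Sigma^+$ be the smallest and the largest $\tau$ in it. Every color of $\Sigma$ occurs in $\Sigma^-$. A vertex $(\Sigma,q)$ of $\sd_P^2\Delta^J$ lies in $\sd_P^2\Lambda$ exactly when $\Sigma^+$ is a face of $\Lambda$, and in that case $\ell(\Sigma,q)\in\Sigma^+$. Put
\begin{equation*}
g(\Sigma,q)=
\begin{cases}
\ell(\Sigma,q)&\text{if $\Sigma^+$ is a face of $\Lambda$,}\\
k&\text{if it is not, and $q=\pi(k)$,}\\
\text{a vertex of color $q$ in $\Sigma^-$}&\text{otherwise.}
\end{cases}
\end{equation*}
Let $F\subseteq J$ be the image under $g$ of a face $(\Sigma_0,q_0),\dots,(\Sigma_m,q_m)$. If no $\Sigma_a^+$ is a face of $\Lambda$, then $k'\notin F$. Otherwise, let $b$ be the last index for which $\Sigma_b^+$ is a face of $\Lambda$. For $a\leq b$ we have $g(\Sigma_a,q_a)\in\Sigma_a^+\subseteq\Sigma_b^+$. For $a>b$, the vertex $g(\Sigma_a,q_a)$ is $k$ or lies in $\Sigma_a^-\subseteq\Sigma_b^-\subseteq\Sigma_b^+$. So $F\subseteq\Sigma_b^+\cup\{k\}$. In both cases $F\cup\{k\}\neq J$, that is, $F$ is a face of $\Lambda$.
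\end{proof}

\begin{coro}
A map $f$ of $\sS_P$ is a weak equivalence if and only if $\Ex_P^\infty(f)$ is a filtered homotopy equivalence.
\end{coro}

\begin{proof}
By Lemmas \ref{ExEquivalence} and \ref{ExFibrant}, $\Ex_P^\infty(f)$ is a fibrant replacement of $f$. Apply Theorem \ref{WhiteheadSimplicial}.
\end{proof}

\end{document}
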